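\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\crefname{claim}{Claim}{Claims}
\crefname{conj}{Conjecture}{Conjectures}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
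\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ent}{\mathbb H}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Vertex-minor universality from entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $k$-vertex-minor universal if every graph on any $k$ of its vertices is a vertex-minor of it. Ascoli--Frederickson--Frederickson--McFarland--Post and Chao--Xu proved that $G(n,1/2)$ and $G(n,p)$ are universal for polynomially large $k$. We show that, apart from a very small set of exceptions, poor connectivity is the only obstruction to universality: all but $2^{O(k^2n\log^7n)}$ of the $k$-rank-connected graphs on $n$ vertices are $k$-vertex-minor universal. We prove the same bound on the number of $n$-vertex graphs that exclude a given $k$-vertex graph as a vertex-minor, and here the exponent is optimal up to the logarithmic factor. In particular, the conjectured polynomial Ramsey bound for vertex-minors holds for all but $2^{n^{1+\eps}}$ graphs. Both results come from an analogue of Mader's theorem on complete minors, in which entropy takes the place of the number of edges.
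\end{abstract}

\maketitle

\section{Introduction}

The \emph{local complementation} of a graph $G$ at a vertex $v$ is the graph $G*v$ obtained by toggling the adjacency of every two neighbors of $v$. The \emph{vertex-minors} of $G$ are the graphs that can be reached from $G$ by local complementations and vertex deletions. We call a set $X\subseteq V(G)$ \emph{universal} if every graph with vertex set $X$ is a vertex-minor of $G$. The graph $G$ is \emph{$k$-vertex-minor universal} if all of its $k$-subsets are universal. This notion comes from quantum networks, where it guarantees that local operations on the graph state of $G$ can prepare any stabilizer state on any $k$ qubits.

Claudet, Mhalla, and Perdrix~\cite{CMP} showed that such a graph needs $\Omega(k^2)$ vertices, and Cautr\`es, Claudet, Mhalla, Perdrix, Savin, and Thomass\'e~\cite{Cau} showed that $O(k^2)$ vertices suffice. Ascoli, Frederickson, Frederickson, McFarland, and Post~\cite{AFFMP} then proved that $G(n,1/2)$ is $\Omega(\sqrt n)$-vertex-minor universal with probability $1-2^{-\Omega(n)}$. Chao and Xu~\cite{CX} extended this to $G(n,p)$. Their paper, which includes an argument for small $q$ due to an OpenAI model, gives $\Omega(q\sqrt n)$-vertex-minor universality whenever $q=\min(p,1-p)=\omega(1/\sqrt n)$.

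These proofs use the independence of the edges, and it is natural to ask how much randomness is really needed. The following conjecture predicts that none is needed if we only want an independent set.

\begin{conj}[\cite{AFFMP}]\label{conj:ramsey}
There is $c>0$ such that every graph on $n$ vertices has an edgeless vertex-minor on at least $\lfloor n^c\rfloor$ vertices.
\end{conj}

The known general bound is logarithmic in $n$; see \cite{AFFMP,Bae}. For larger targets there is an obvious obstruction. The \emph{cut-rank} $\rho_G(S)$ is the rank over $\F_2$ of the adjacency matrix between $S$ and $V(G)\setminus S$. An $n$-vertex graph is \emph{$k$-rank-connected} if $\rho_G(S)\ge\min(|S|,n-|S|,k)$ for all $S$. Cut-rank does not increase in vertex-minors. By asking for a matching across a cut, we see that a $k$-vertex-minor universal graph must be $\lfloor k/2\rfloor$-rank-connected. Our main result is a converse that holds with very few exceptions.

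\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all $n,k\ge2$, all but at most $2^{Ck^2n\log^7n}$ of the $k$-rank-connected graphs on $[n]$ are $k$-vertex-minor universal.
\end{theorem}

The results above bound the number of exceptions only by $2^{\binom n2-O(n)}$. Some exceptions are unavoidable: when $n=\lfloor k^2/5\rfloor$ and $k$ is large, almost every graph is $k$-rank-connected and none is $k$-vertex-minor universal. If the location of the vertex-minor is not prescribed, then no connectivity is required, and we determine the exponent up to a logarithmic factor for every $n\ge k^2$.

\begin{theorem}\label{thm:speed}
There are constants $C,c>0$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item For all $n,k\ge2$, at most $2^{Ck^2n\log^7n}$ graphs on $[n]$ have no universal set of size $k$. In particular, this bounds the number of graphs on $[n]$ with no vertex-minor isomorphic to a given $k$-vertex graph.
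\item For a $1-o(1)$ fraction of the graphs $H$ on $[k]$ and all $n\ge k^2$, at least $2^{ck^2n}$ graphs on $[n]$ have no vertex-minor isomorphic to $H$.
\end{enumerate}
\end{theorem}

We do not prove \cref{conj:ramsey}. However, \cref{thm:speed} shows that for fixed $\eps>0$ and large $n$, all but $2^{n^{1+\eps}}$ graphs on $[n]$ have an edgeless vertex-minor on $\lfloor n^{\eps/2}/\log^4n\rfloor$ vertices.

The point of both theorems is the polynomial dependence on $k$. For a \emph{fixed} excluded vertex-minor, a bound of $2^{n^{2-\eps}}$ follows from work of Alon, Balogh, Bollob\'as, and Morris~\cite{ABBM}, and a structure theorem has been announced by Geelen, McCarty, and Wollan (see \cite{BGMMW,McC}). For ordinary minors, the corresponding counting problem was studied by Norine, Seymour, Thomas, and Wollan~\cite{NSTW}. We know of no earlier bound of the form $2^{o(n^2)}$ that allows $k$ to be a power of $n$.

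\Cref{thm:main} applies to any random graph that is rank-connected and has enough min-entropy. Here is one example.

\begin{corollary}\label{cor:random}
There is a constant $c>0$ with the following property. Let $G$ be a random graph on $[n]$ in which every pair, conditioned on all other pairs, is an edge with probability between $q$ and $1-q$. If $2\le k\le c\sqrt{qn}/\log^{7/2}n$, then $G$ is $k$-vertex-minor universal with probability $1-o(1)$.
\end{corollary}

For $G(n,p)$ this is weaker than \cite{AFFMP,CX} by a logarithmic factor when $q$ is constant. It improves on the bound $q\sqrt n$ as soon as $q=o(1/\log^7n)$, and it continues to apply down to $q=\Theta(\log^7n/n)$.

Our main tool is modeled on the theorem of Mader~\cite{Mad}, sharpened by Kostochka~\cite{Kos} and Thomason~\cite{Tho}, that large average degree forces a complete minor. The number of edges is not a useful parameter for vertex-minors, so we count graphs instead.

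\begin{theorem}\label{thm:mader}
For every $\delta\in(0,1/2]$ there is a constant $C$ such that the following holds. Let $\cC$ be a class of graphs closed under isomorphism and vertex-minors, and let $n\ge2$ and $N\ge\log n$ be integers. If $|\cC_n|>2^{CNn\log^6n}$, then $|\cC_N|\ge2^{\binom N2-\delta N^2}$.
\end{theorem}

The idea is as follows. By conditioning, we find a subfamily of $\cC$ in which the neighborhoods of many vertices range almost freely over affine subspaces of $\F_2^W$, for some vertex set $W$. We then remove the vertices of $W$ one by one. A removal divides all of these subspaces by a common vector, which may destroy many dimensions. The key step, \cref{lem:contract}, shows that $O(\log n)$ local complementations make one of two ways of removing the vertex almost lossless, unless many of the subspaces nearly contain a common one. That exceptional case gives the conclusion of \cref{thm:mader}. To deduce \cref{thm:main}, we link the prescribed set $X$ to the resulting $N$-vertex graphs, in the spirit of the argument of Robertson and Seymour~\cite{RS} for rooted minors.

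\medskip\noindent\textbf{Notations.} Logarithms are to base $2$ and linear algebra is over $\F_2$. We write $\cC_n$ for the set of members of $\cC$ with vertex set $[n]$, and $\Ent$ for Shannon entropy. Sets of vertices are identified with their indicator vectors. We allow $G[U,W]$ to denote the adjacency matrix between $U$ and $W$.

\medskip\noindent\textbf{Paper Organization.} \Cref{sec:prelim} collects the linear algebra that we need. We prove \cref{thm:mader} in \cref{sec:mader} and the remaining results in \cref{sec:main}. \Cref{sec:conclude} contains some further remarks.

\section{Preliminary}\label{sec:prelim}

The first two lemmas are standard facts about the isotropic systems of Bouchet~\cite{Bou} and about cut-rank~\cite{Oum}. Let $G$ be a graph on $V$ with adjacency matrix $A$. The \emph{word} of $y\in\F_2^V$ is the vector $\omega\in(\F_2^2)^V$ with coordinates $\omega_v=(y_v,(Ay)_v)$. The words form a vector space, and this space determines $G$. The \emph{support} of $\omega$ is $\{v:\omega_v\ne0\}$, and its \emph{weight} is the size of its support. The \emph{distance} of $G$ is the least weight of a nonzero word.

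\begin{lemma}\label{lem:words}
Let $S\subseteq V$ and $v\in V$.
\begin{enumerate}[label=(\alph*)]
\item The words supported in $S$ form a space of dimension $|S|-\rho_G(S)$.
\item The words of $G*v$ are obtained from those of $G$ by applying $(a,b)\mapsto(a+b,b)$ at $v$ and $(a,b)\mapsto(a,a+b)$ at each neighbor of $v$.
\item The words of $G-v$ are the restrictions of the words of $G$ with $y_v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The words in (a) correspond to the kernel of $G[V\setminus S,S]$, and (c) is immediate. For (b), let $r$ be the neighborhood of $v$. The adjacency matrix of $G*v$ is $A'=A+rr^T+\diag(r)$. If $y'$ is obtained from $y$ by adding $(Ay)_v=r^Ty$ to the entry at $v$, then $A'y'=Ay+\diag(r)y$.
\end{proof}

There are three nonzero linear functionals $\phi$ on $\F_2^2$, namely $a$, $a+b$ and $b$. We define the corresponding \emph{removals} of $v$ to be
\[G_\phi=G-v,\qquad G_\phi=G*v-v,\qquad G_\phi=G*u*v-v,\]
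respectively. The third is only used when $v$ is not isolated, and $u$ is any neighbor of $v$. A word $\omega$ \emph{survives} the removal if $\phi(\omega_v)=0$. By \cref{lem:words}, the words of $G_\phi$ are the restrictions of the surviving words, up to invertible linear maps applied to individual coordinates. Such maps preserve supports, and we use them to follow a word through a sequence of removals. If $\omega_v\ne0$, then exactly one of the three functionals vanishes on $\omega_v$.

\begin{lemma}\label{lem:submod}
The function $\rho_G$ is submodular. Moreover, if $G_\phi$ and $G_\psi$ are removals of $v$ with $\phi\ne\psi$, then all $S,S'\subseteq V\setminus\{v\}$ satisfy
\[\rho_{G_\phi}(S)+\rho_{G_\psi}(S')\ge\rho_G(S\cap S')+\rho_G(S\cup S'\cup\{v\})-1.\]
\end{lemma}

\begin{proof}
The words supported in $S\cup\{v\}$ that survive $\phi$ form a space of dimension at least $|S|-\rho_{G_\phi}(S)$, and similarly for $S'$ and $\psi$. The intersection of these two spaces is supported in $S\cap S'$, and their sum is supported in $S\cup S'\cup\{v\}$. Now apply \cref{lem:words}(a). Submodularity is proved in the same way.
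\end{proof}

The next lemma is due to Chao and Xu~\cite[Section 3]{CX}, and (b) is a variant of an estimate in \cite{AFFMP,CX}. For a subset $J$ of an ordered set $B\subseteq V$, let $G*J$ be obtained by complementing at the vertices of $J$ in increasing order.

\begin{lemma}\label{lem:M}
There is a symmetric matrix $M_J\in\F_2^{B\times B}$, depending only on $G[B]$ and $J$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If distinct vertices $v,v'\notin B$ have neighborhoods $u,u'\in\F_2^B$, then their adjacencies in $G$ and $G*J$ differ by $u^TM_Ju'$. The matrix $M_J$ vanishes outside $J\times J$ and is invertible on $J\times J$.
\item If $|J|=6N$ and $U\in\F_2^{N\times B}$ is uniformly random, then the off-diagonal part of $UM_JU^T$ takes any given value with probability at most $2^{1-\binom N2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, when we complement at $j\in J$, the adjacency of $v$ to $j$ is $\zeta_j^Tu$. Here $\zeta_j$ depends only on $G[B]$ and $J$, is supported in $J$, and has its last nonzero entry at $j$. So (a) holds with $M_J=\sum_{j\in J}\zeta_j\zeta_j^T$.

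For (b), let $F$ be a graph on $[N]$ whose adjacency matrix $A_F$ has rank $r\ge1$. The quadratic form $Q_F(U)=\sum_{ij\in F}(UM_JU^T)_{ij}$ has polar form $A_F\otimes M_J$, of rank $6Nr$. Hence $|\E(-1)^{Q_F(U)}|\le2^{-3Nr}$. There are at most $2^{2Nr}$ matrices of rank $r$, so Fourier inversion bounds the probability by $2^{-\binom N2}\sum_{r\ge0}2^{-Nr}$.
\end{proof}

\section{Proof of \texorpdfstring{\cref{thm:mader}}{Theorem 1.5}}\label{sec:mader}

We prove the contrapositive, so throughout this section we assume that
\begin{equation}\label{eq:small}
|\cC_N|<2^{\binom N2-\delta N^2}.
\end{equation}
By increasing $C$, we may also assume that $n$, and hence $N$, is large in terms of $\delta$. Put
\[\eta=\delta/20,\qquad s=\lceil1/\eta\rceil,\qquad t=6sN,\qquad L=\log n,\qquad\Lambda=200tL.\]

\begin{definition}
A \emph{system} consists of disjoint sets $R$ and $W$ with $|R|\le n$, a vector space $Z_v$ of dimension at most $9t$ for each $v\in R$, a graph $G_z$ on $R\cup W$ for each $z\in Z=\prod_{v\in R}Z_v$, and a nonempty set $\cS\subseteq Z$, such that:
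\begin{enumerate}[label=(S\arabic*)]
\item $G_z[W]$ does not depend on $z$;
\item the neighborhood of $v\in R$ in $W$ is an affine function $u_v(z_v)$, whose linear part $\ell_v:Z_v\to\F_2^W$ is injective;
\item the adjacency of distinct $v,v'\in R$ is a function $f_{vv'}(z_v,z_{v'})$ that is affine in each argument;
\item $G_z\in\cC$ for all $z\in\cS$.
\end{enumerate}
We call the elements of $R$ \emph{rows}. The \emph{deficiency} and the \emph{value} of the system are
\[\df=\dim Z-\log|\cS|\ge0\qquad\text{and}\qquad\Psi=\sum_{v\in R}(\dim Z_v-t)-\df/\eta.\]
\end{definition}

Given subspaces $Z_v'\subseteq Z_v$, we may \emph{restrict} the system to a coset of $\prod_vZ_v'$ that meets $\cS$, identifying this coset with $\prod_vZ'_v$ by a translation. Unless we say otherwise, we choose a coset containing the most points of $\cS$, so that the deficiency does not increase. A row with $Z_v=0$ may be deleted.

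A system is \emph{reduced} if $\dim Z_v\ge t$ for every row, and
\begin{equation}\label{eq:spread}
\text{every coset of a subspace $\textstyle\prod_vZ_v'$ of codimension $c$ contains at most $2^{-(1-\eta)c}|\cS|$ points of $\cS$.}
\end{equation}
Every system can be made reduced by restrictions and row deletions without decreasing $\Psi$. Indeed, restricting to a coset that violates \eqref{eq:spread} lowers $\dim Z$ by $c$ and the deficiency by more than $\eta c$. A row of dimension less than $t$ can be restricted to $0$ and deleted. Both steps decrease $\dim Z+|R|$, so the process ends. This is a linear version of the density-restoring argument of G\"o\"os, Pitassi, and Watson~\cite{GPW}.

We say that a row $v$ is \emph{close} to a row $a$ if $\ell_v(Z_v)\cap\ell_a(Z_a)$ has codimension at most $\eta t$ in $\ell_a(Z_a)$. The following lemma is the only place where \eqref{eq:small} is used.

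\begin{lemma}\label{lem:close}
In a reduced system, fewer than $N$ rows are close to any given row $a$.
\end{lemma}

\begin{proof}
Suppose that $K$ is a set of $N$ rows close to $a$. Choose $B\subseteq W$ of size $t$ such that $\ell_a(Z_a)$ projects onto $\F_2^B$. For $v\in K$, the composition of $\ell_v$ with this projection has rank at least $(1-\eta)t$. The fibers of $z\mapsto G_z[K,B]$ are therefore cosets as in \eqref{eq:spread}, of codimension at least $(1-\eta)tN$. Hence at least $2^{(1-2\eta)tN}$ different matrices $U$ occur as $G_z[K,B]$ with $z\in\cS$. Fix one such graph $G_U$ for each of them.

Split $B$ into sets $J_1,\dots,J_s$ of size $6N$. The $s+1$ graphs
\[G_U[K],\quad(G_U*J_1)[K],\quad\dots,\quad(G_U*J_s)[K]\]
all lie in $\cC$. By \cref{lem:M}(a), they determine the off-diagonal parts of the matrices $UM_{J_i}U^T$, where $M_{J_i}$ does not depend on $U$ by (S1). For a uniformly random $U$ these $s$ matrices are independent. So by \cref{lem:M}(b), each $(s+1)$-tuple of graphs arises from at most $2^{tN+s-s\binom N2}$ matrices $U$. It follows that
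\[(s+1)\log|\cC_N|\ge s\binom N2-s-2\eta tN.\]
Since $t=6sN$ and $s\ge1/\eta$, this gives $\log|\cC_N|\ge\binom N2-13\eta N^2$, contrary to \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:contract}
Every system satisfies $\Psi\le\Lambda|W|$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $W$ is empty, then every $Z_v$ is zero and $\Psi\le0$. Otherwise fix $w\in W$. It suffices to construct a system on $W\setminus\{w\}$ with value at least $\Psi-\Lambda$.

Let $e\in\F_2^W$ be the unit vector at $w$, and let $h\in\F_2^W$ be the neighborhood of $w$ in $W$. Define
\[\cA=\{(v,x):x\in Z_v,\ \ell_v(x)=e\},\qquad\cB=\{(v,x):x\in Z_v,\ \ell_v(x)\in\{h,h+e\}\}.\]
Each row occurs at most once in $\cA$ and at most twice in $\cB$. Restrictions and row deletions can only shrink these sets.

Suppose that we delete $w$ from every $G_z$. Then each $\ell_v$ is composed with a linear map whose kernel is $\{0,e\}$. To restore injectivity, we restrict $Z_v$ to a hyperplane for each row occurring in $\cA$. This gives a system on $W\setminus\{w\}$ with value at least $\Psi-|\cA|$.

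Suppose instead that we complement at $w$ and then delete it. Then each $\ell_v$ is composed with the map $y\mapsto(y+y_wh)|_{W\setminus\{w\}}$, whose kernel is $\{0,h+e\}$. The function $f_{vv'}$ changes by $u_v(z_v)_w\,u_{v'}(z_{v'})_w$, so (S3) is preserved. This gives a system on $W\setminus\{w\}$ with value at least $\Psi-|\cB|$.

We will make one of $\cA$ and $\cB$ small by using up a few rows.

\begin{claim}\label{claim:round}
Suppose that the system is reduced and $|\cA|,|\cB|\ge500N$. Then there is a system on the same set $W$, with value at least $\Psi-9t$, whose sets $\cA',\cB'$ satisfy $|\cA'||\cB'|\le0.91|\cA||\cB|$.
\end{claim}

\begin{proof}
Consider the following operation, for a row $a$ and a value $\xi\in Z_a$ that we choose later. Restrict to $z_a=\xi$, complement at $a$, and delete $a$. Put
\[r=u_a(\xi)\qquad\text{and}\qquad\theta_v(x)=f_{va}(x,\xi)+f_{va}(0,\xi)\quad(v\ne a).\]
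The function $\theta_v(x)$ is linear in $x$ and affine in $\xi$. The operation preserves (S1), (S3) and (S4). It replaces $\ell_v(x)$ by $\ell_v(x)+\theta_v(x)r$, and it translates the set $\{h,h+e\}$ by $r_wr$.

Call a row $v\ne a$ \emph{hit} if $r\in\ell_v(Z_v)+\Span(e,h)$. If $v$ is not hit, then its new linear part is injective, and
\begin{equation}\label{eq:stay}
\begin{aligned}
(v,x)\in\cA'&\iff(v,x)\in\cA\text{ and }\theta_v(x)=0,\\
(v,x)\in\cB'&\iff(v,x)\in\cB\text{ and }\theta_v(x)=r_w.
\end{aligned}
\end{equation}
If $v$ is hit, we restore injectivity by restricting $Z_v$ to a subspace of codimension at most one.

We now choose $a$. For distinct rows $v,v'$, let $\beta_{vv'}$ be the bilinear part of $f_{vv'}$, so that $\beta_{vv'}(x,x')=\beta_{v'v}(x',x)$. At most $|\cB|$ of the pairs in $\cA\times\cB$ have both members in the same row. Hence one of the values $0$ and $1$ is taken by $\beta$ on at least $0.45|\cA||\cB|$ pairs.
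\begin{itemize}
\item If this value is $0$, choose $(a,x')\in\cA$ such that $\beta_{va}(x,x')=0$ for at least $0.45|\cB|$ elements $(v,x)\in\cB$. For each of them, adding $x'$ to $\xi$ fixes $\theta_v(x)$ and changes $r_w$. So $\theta_v(x)+r_w$ is a nonconstant affine function of $\xi$.
\item If this value is $1$, choose $(a,x')\in\cB$ such that $\beta_{va}(x,x')=1$ for at least $0.45|\cA|$ elements $(v,x)\in\cA$. For each of them, $\theta_v(x)$ is a nonconstant affine function of $\xi$.
\end{itemize}

Let $\xi$ be the $a$-coordinate of a uniformly random element of $\cS$. By \eqref{eq:spread}, a nonconstant affine function of $\xi$ equals $1$ with probability at least $1-2^{-(1-\eta)}>0.45$. Thus in one of the two sets $\cA,\cB$, the expected fraction of elements that fail the condition in \eqref{eq:stay} is at least $0.2$. With probability at least $1/9$, this fraction is at least $0.1$.

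If $v$ is not close to $a$, then the values of $\xi$ for which $v$ is hit lie in a coset of codimension at least $\eta t-2\ge6L-2$. By \eqref{eq:spread}, this has probability at most $1/(100n)$. So by \cref{lem:close}, with probability at least $0.99$ fewer than $N$ rows are hit. Finally, with probability at least $0.99$ the coset $z_a=\xi$ contains at least $|\cS|/(100|Z_a|)$ points of $\cS$, in which case the deficiency increases by less than $7$.

Choose $\xi$ for which all three events hold. The value decreases by at most $8t+N+7/\eta\le9t$. The hit rows contribute at most $2N$ elements to each of $\cA'$ and $\cB'$, so $|\cA'||\cB'|\le0.904\cdot1.004\cdot|\cA||\cB|$.
\end{proof}

Alternately reduce the system and apply \cref{claim:round}. Initially $|\cA||\cB|\le2n^2$, so after at most $20L$ rounds we have $\min(|\cA|,|\cB|)<500N$. We then remove $w$ in the cheaper of the two ways. The total loss in value is at most $180tL+500N\le\Lambda$.
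\end{proof}

Next we show that any large family contains a system of large value. The first step of the proof is a two-dimensional form of the pinning lemma of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}.

\begin{lemma}\label{lem:cross}
Let $D=2^{21}tL^5/\eta$. Fix graphs on two disjoint sets $R,W$ of size $m\le n$. Then at most $2^{Dm}$ members of $\cC$ with vertex set $R\cup W$ induce these two graphs.
\end{lemma}

\begin{proof}
Let $\cU\subseteq\F_2^{R\times W}$ be the set of matrices $G[R,W]$ of these members, and suppose that $|\cU|>2^{Dm}$. Let $U$ be uniform on $\cU$.

\medskip\noindent\emph{Step 1: a block with nearly independent entries.}
For $0\le i<m$, let $g(i)$ be the average entropy of an entry $U_{vw}$ conditioned on the entire rows in $I$ and the entire columns in $J$. The average is over all $i$-sets $I\subseteq R$ and $J\subseteq W$, and all $v\notin I$ and $w\notin J$. The function $g$ is nonincreasing. Choose $j\in[m]$ maximizing $jg(j-1)$, and call this maximum $\gamma$. Revealing one new random row and one new random column at a time, we get
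\[Dm<\Ent(U)\le2m\sum_{i=0}^{m-1}g(i)\le4m\gamma L.\]
Thus $j\ge\gamma\ge D/(4L)$. Put $c=\eta/64$ and $b=\lceil cj/L\rceil$, so that $b\le2cj/L\le j/2$.

Choose random sets $I,J$ of size $j-b$, and random sets $R'\subseteq R\setminus I$ and $W'\subseteq W\setminus J$ of size $b$. Condition on these sets and on the values of $U$ in the rows $I$ and the columns $J$. Let $\nu$ be the resulting distribution of the block $U'=U[R',W']$, and let $\pi$ be the product of its $b^2$ marginals.

The marginals have average entropy $g(j-b)$. Even given the rest of the block, each entry has average entropy at least $g(j-1)$, because the other entries lie in $b-1$ further rows and $b-1$ further columns. By the choice of $j$, the relative entropy therefore satisfies
\begin{equation}\label{eq:KL}
\E\,\mathrm{KL}(\nu\|\pi)\le b^2\bigl(g(j-b)-g(j-1)\bigr)\le b^2\Bigl(\frac{\gamma}{j-b+1}-\frac\gamma j\Bigr)\le\frac{2b^3\gamma}{j^2}.
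\end{equation}
For a position $e\in R'\times W'$, let $p_e\le1/2$ be the probability under $\nu$ of the less likely value. The binary entropy of $p\le1/2$ is at most $4Lp+1/(2n)$, as one sees by treating $p\ge n^{-3}$ and $p<n^{-3}$ separately. Since $g(j-b)\ge\gamma/j\ge1/n$, the average of $p_e$ is at least $\gamma/(8jL)$.

\medskip\noindent\emph{Step 2: a dense subset of a cube.}
Let $U_0$ be the matrix of the more likely values. Given $U'$, form a random set $F\subseteq R'\times W'$ as follows. Include every position where $U'$ differs from $U_0$, and include every other position $e$ independently with probability $p_e/(1-p_e)$. Then $\PP(e\in F)=2p_e$, and $U'$ lies in the cube $U_0+\F_2^F$. If $U'$ were drawn from $\pi$, then given $F$ it would be uniform on this cube.

Now draw $U'$ from $\nu$. Let $\cS\subseteq\F_2^F$ be the support of $U'+U_0$ given $F$, and put $\df(\cS)=|F|-\log|\cS|$. The chain rule for relative entropy gives $\E\df(\cS)\le\E\,\mathrm{KL}(\nu\|\pi)$. Together with \eqref{eq:KL}, we obtain
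\[\E\Bigl[\frac{|F|}2-\frac{\df(\cS)}\eta\Bigr]\ge\frac{b^2\gamma}{8jL}-\frac{2b^3\gamma}{\eta j^2}\ge\frac{b^2\gamma}{16jL}\ge\frac{cDb}{64L^3}>2L\Lambda b.\]
Fix an outcome for which $|F|/2-\df(\cS)/\eta>2L\Lambda b$.

\medskip\noindent\emph{Step 3: equalizing the rows.}
Group the rows that meet $F$ according to the interval $[2^q,2^{q+1})$ containing their number of positions in $F$. There are at most $2L$ groups. Let $F_q$ be the part of $F$ in group $q$, and let $\cS_q$ be the projection of $\cS$ to $F_q$. Since $|\cS|\le\prod_q|\cS_q|$, we have $\sum_q\df(\cS_q)\le\df(\cS)$. So some $q$ satisfies
\begin{equation}\label{eq:group}
|F_q|/2-\df(\cS_q)/\eta>\Lambda b.
\end{equation}
As $|F_q|<2^{q+1}b$, this forces $2^q>\Lambda\ge4t$. Keep only the rows in group $q$, and keep each column of $W'$ independently with probability $\theta=4t/2^q$. Let $W''$ be the set of columns kept. The projection of $\cS_q$ to the remaining positions has expected deficiency at most $\theta\df(\cS_q)$. Indeed, by the chain rule, a uniform element of $\cS_q$ keeps on average at least a $\theta$ fraction of its entropy.

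The number $d_v$ of remaining positions in a row $v$ is binomial with mean $\mu_v\in[4t,8t)$, so $\E d_v^2\le9t\mu_v$. Using $\min(x,9t)\ge x-x^2/(36t)$, we get
\[\E[\min(d_v,9t)-t]\ge\mu_v-\mu_v/4-t\ge\mu_v/2.\]
Let $Z_v$ be the coordinate space on the remaining positions of row $v$, restricted to dimension $9t$ if it is larger. Let $G_z$ have the matrix $U_0+z$ between the remaining rows and $W''$, and the fixed graphs on both sides. Since $\cC$ is closed under vertex deletion, this defines a system. By \eqref{eq:group},
\[\E\bigl[\Psi-\Lambda|W''|\bigr]\ge\theta\bigl(|F_q|/2-\df(\cS_q)/\eta-\Lambda b\bigr)>0.\]
This contradicts \cref{lem:contract}.
\end{proof}

\begin{proof}[Proof of \cref{thm:mader}]
Let $2\le m\le n$. Split $[m]$ into two sets of size $\lfloor m/2\rfloor$ and at most one further vertex. By \cref{lem:cross},
\[|\cC_m|\le|\cC_{\lfloor m/2\rfloor}|^2\cdot2^{Dm/2+m}.\]
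By induction, $|\cC_m|\le2^{Dm\log m}$. Since $D=O_\delta(N\log^5n)$, the case $m=n$ is the required bound.
\end{proof}

\section{Proof of \texorpdfstring{\cref{thm:main,thm:speed}}{Theorems 1.2 and 1.3}}\label{sec:main}

We first pass from the conclusion of \cref{thm:mader} to graphs of linear distance.

\begin{lemma}\label{lem:distance}
Let $0<\delta\le1/10$, and let $N$ be large in terms of $\delta$. Suppose that $\cC$ is closed under isomorphism and vertex deletion, and that $|\cC_N|\ge2^{\binom N2-\delta N^2}$. Then for some $m\in[N/2,N]$, at least $2^{\binom m2-5\delta m^2}$ graphs in $\cC_m$ have distance at least $m/100$.
\end{lemma}

\begin{proof}
Put $\Delta_m=\binom m2-\log|\cC_m|\ge0$. Suppose that $G\in\cC_m$ has a nonzero word of weight less than $m/100$, say the word of $y$, and let $v$ be the first vertex with $y_v=1$. Then $G$ is determined by this word and $G-v$. There are at most $2^{m/10}$ possibilities for the word. So if more than half of $\cC_m$ has distance less than $m/100$, then $|\cC_m|\le2^{1+m/10}|\cC_{m-1}|$. For $m\ge N/2$, this implies $\Delta_{m-1}\le\Delta_m-N/3$. As $\Delta_N\le N^2/10$, it cannot happen for every $m\in[N/2,N]$. The largest $m\le N$ for which it does not happen has $\Delta_m\le\delta N^2\le4\delta m^2$, and the lemma follows.
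\end{proof}

Among graphs of linear distance, universality fails only with probability $2^{-\Omega(m^2)}$. As in \cite{AFFMP}, we complement at a random set of vertices.

\begin{lemma}\label{lem:deviation}
For every $\alpha\in(0,1)$ there are $c,C>0$ such that the following holds for $k\ge2$, $m\ge Ck^2$ and every $k$-set $X\subseteq[m]$. At most $2^{\binom m2-cm^2}$ graphs on $[m]$ have distance at least $\alpha m$ while $X$ is not universal.
\end{lemma}

\begin{proof}
Let $G\sim G(m,1/2)$ and $\tau=\alpha m/2$. Fix $K\subseteq[m]\setminus X$ of size $\lfloor\alpha m/4\rfloor$, and let $B=[m]\setminus(X\cup K)$. By the choice of $C$, we may assume that $\tau\ge8k^2$, $|K|\ge2k$ and $|X\cup K|\le\tau$. Let $u_v\in\F_2^B$ be the neighborhood in $B$ of $v\in X\cup K$, and write $u_P=\sum_{v\in P}u_v$.

Let $A_B$ be the adjacency matrix of $G[B]$. Call $u\in\F_2^B$ \emph{heavy} if, for every $y\in\F_2^B$, the vector $(y,A_By+u)\in(\F_2^2)^B$ has weight at least $\tau$. If $G$ has distance at least $\alpha m$, then $u_P$ is heavy for every nonempty $P\subseteq X\cup K$. Below, $J$ and $J'$ are independent uniformly random subsets of $B$.

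\begin{claim}\label{claim:heavy}
If $u$ is heavy, then $\PP_J(M_Ju=y)\le2^{-\tau}$ for every $y\in\F_2^B$.
\end{claim}

\begin{proof}
Add to $G[B]$ a vertex $x$ with neighborhood $u$. Remove the vertices of $B$ in order, complementing before deletion exactly at the vertices of $J$. The final graph has the single vertex $x$ and the word $(1,0)$. The first entry at $x$ never changes, so some word survives that has first entry $1$ at $x$. Let $y_J\in\F_2^B$ be its vector of first entries on $B$.

We claim that $y_J=M_Ju$. Add a second vertex $x'$, nonadjacent to $x$ and with an arbitrary neighborhood $u'\in\F_2^B$, and give it first entry $0$. The extended word still survives, and by \cref{lem:words}(b) its coordinate $(0,u'^Ty_J)$ at $x'$ never changes. At the end, the second entry of this coordinate is the adjacency of $x$ and $x'$, which is $u'^TM_Ju$. This proves that $y_J=M_Ju$.

Thus $M_Ju=y$ forces the survival of one fixed word, whose part on $B$ is $(y,A_By+u)$. At each of the at least $\tau$ vertices of $B$ in its support, it survives at most one of the two possible removals.
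\end{proof}

For $I\subseteq K$ and a set $S$ of pairs from $X\cup I$, define
\[\chi(S)=\E_J(-1)^{\sum_{vv'\in S}u_v^TM_Ju_{v'}}.\]
Call $I$ \emph{balanced} if $|\chi(S)|\le2^{-\tau/4}$ for every such $S\not\subseteq\binom X2$. Reveal $G[X\cup B]$ and start with the balanced set $I=\varnothing$. Then reveal the vectors $u_v$ for $v\in K$ one at a time. Add $v$ to $I$ if the result is balanced, and otherwise \emph{reject} $v$. Stop if $|I|$ reaches $k$.

Suppose that just before $u_v$ is revealed, $u_P$ is heavy for all nonempty $P\subseteq X\cup I$. Let $S$ be a set of pairs from $X\cup I\cup\{v\}$ in which $v$ has a nonempty neighborhood $P$. The exponent in $\chi(S)$ is $u_v^TM_Ju_P$ plus terms that do not involve $u_v$. So by \cref{claim:heavy},
\[\E_{u_v}\chi(S)^2\le\PP_{J,J'}(M_Ju_P=M_{J'}u_P)\le2^{-\tau}.\]
By Markov's inequality and a union bound over $S$, the vertex $v$ is rejected with conditional probability at most $2^{2k^2-\tau/2}\le2^{-\tau/4}$. If $|I|$ never reaches $k$, then at least $|K|/2$ vertices are rejected. The probability that this happens and $G$ has distance at least $\alpha m$ is therefore at most $2^{|K|-\tau|K|/8}\le2^{-cm^2}$.

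It remains to show that $X$ is universal if there is a balanced set $I$ of size $k$. Let $\Gamma_J$ be the symmetric difference of $G$ and $G*J$ on $X\cup I$. Its Fourier coefficients are the numbers $\chi(S)$. Choose a graph $\Gamma_0$ on $X$ with $\PP(\Gamma_J[X]=\Gamma_0)\ge2^{-\binom k2}$. Let $\Gamma$ be any graph on $X\cup I$ with $\Gamma[X]=\Gamma_0$. In the Fourier expansion of $\PP(\Gamma_J=\Gamma)$, the terms with $S\subseteq\binom X2$ sum to
\[2^{-\binom{2k}2+\binom k2}\,\PP(\Gamma_J[X]=\Gamma_0)\ge2^{-\binom{2k}2}.\]
The other terms have total absolute value at most $2^{-\tau/4}<2^{-\binom{2k}2}$. Hence $\Gamma_J=\Gamma$ for some $J$.

We can thus keep a fixed graph on $X$ while making $I$ an independent set with arbitrary neighborhoods in $X$. Complementing at the vertices of $I$ then toggles any $k$ cliques in $X$. Every graph on $k$ vertices is a symmetric difference of at most $k$ cliques, as one sees by correcting one vertex at a time. So $X$ is universal.
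\end{proof}

\begin{proof}[Proof of \cref{thm:speed}]
For (a), let $\cC$ be the class of graphs with no universal $k$-set. It is closed under vertex-minors. Take $c$ from \cref{lem:deviation} with $\alpha=1/100$, and let $\delta=\min(c,1)/10$. Let $N$ be a sufficiently large constant multiple of $k^2+\lceil\log n\rceil$. By \cref{lem:distance,lem:deviation}, we have $|\cC_N|<2^{\binom N2-\delta N^2}$. So \cref{thm:mader} gives $\log|\cC_n|=O(Nn\log^6n)=O(k^2n\log^7n)$.

For (b), we use the counting argument of \cite{CMP}. By \cref{lem:words}, a vertex-minor on a given $k$-set is determined by one of three functionals at each deleted vertex and one of six invertible maps at each remaining vertex. Let $m=\lfloor k^2/5\rfloor$. For a graph on $[m]$, at most $3^m(6m)^k=o(2^{\binom k2})$ graphs on $[k]$ are isomorphic to one of its vertex-minors. Hence almost every $H$ on $[k]$ is connected and is excluded by at least half of the graphs on $[m]$. Disjoint unions of such graphs, padded with isolated vertices, also exclude $H$. This gives at least $2^{(\binom m2-1)\lfloor n/m\rfloor}=2^{\Omega(k^2n)}$ graphs on $[n]$.
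\end{proof}

For \cref{thm:main}, we must attach a prescribed set $X$ to a graph of linear distance, while keeping the distance linear and forgetting little about the graph.

\begin{lemma}\label{lem:link}
For every $\eps\in(0,10^{-4}]$ there is $C$ such that the following holds for $k\ge2$ and $m\ge Ck^2$. Let $G$ be $k$-rank-connected, and let $X,Y\subseteq V(G)$ be disjoint sets of sizes $k$ and $m$. Let $H$ be a vertex-minor of $G$ on $Y$ with distance at least $m/100$. Then $G$ has a vertex-minor $G'$ on $X\cup Y'$, where $Y'\subseteq Y$ and $|Y'|\ge m/2$, with distance at least $m/400$. Moreover, $H$ belongs to a list of at most $2^{10\eps m^2}$ graphs that depends only on $G'$, $X$ and $Y$.
\end{lemma}

\begin{proof}
Put $d=m/100$. After local complementations, which preserve cut-rank, we may assume that $G[Y]=H$.

\medskip\noindent\emph{Step 1: a small separation.}
Call an induced subgraph of $G$ containing $X\cup Y$ \emph{linked} if $\rho(S)\ge k$ for all $S\supseteq X$ with $|S\cap Y|<d$. By rank-connectivity, $G$ is linked. Let $G_1$ be a minimal linked induced subgraph. Call $S\supseteq X$ \emph{tight} if $|S\cap Y|<d$ and $\rho_{G_1}(S)=k$. The set $X$ is tight.

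If $|S\cap Y|<d$, then $\rho_{G_1}(S)\ge\rho_H(S\cap Y)=|S\cap Y|$ by \cref{lem:words}(a). So a tight set has at most $k$ vertices in $Y$. By submodularity, the union of two tight sets is therefore tight. By minimality, every $v\in V(G_1)\setminus(X\cup Y)$ lies in a tight set: if $S$ shows that $G_1-v$ is not linked, then $S\cup\{v\}$ is tight. Let $A$ be the union of all tight sets, and let $Y_1=V(G_1)\setminus A$. Then $\rho_{G_1}(A)=k$, $Y_1\subseteq Y$ and $|Y_1|\ge m-k$.

\medskip\noindent\emph{Step 2: shrinking $A$ to $X$.}
This is the linking argument of Oum~\cite{Oum}. We remove the vertices of $A\setminus X$ one at a time, keeping $\rho(S)\ge k$ for all $S$ with $X\subseteq S\subseteq A$. By \cref{lem:submod}, at least one of the removals $G-v$ and $G*v-v$ keeps this property at each step. Let $G_2$ be the resulting graph on $X\cup Y_1$.

Let $\cR\subseteq\F_2^{Y_1}$ be the row space of $G_1[A,Y_1]$, which has dimension $k$. Throughout the process, the neighborhoods in $Y_1$ of the vertices of $A$ stay in $\cR$. Each complementation changes the graph on $Y_1$ by the off-diagonal part of $rr^T$ for some $r\in\cR$. At the end $\rho_{G_2}(X)=k$, so the rows of $G_2[X,Y_1]$ span $\cR$. Consequently, $G_2$ determines $H[Y_1]$ up to $2^{k^2}$ possibilities. Furthermore, $\rho_{G_2}(T)=\rho_{G_1}(T)$ for all $T\subseteq Y_1$, because the two matrices have the same row space. This equality gives two properties of $G_2$.
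\begin{enumerate}[label=(\roman*)]
\item Every nonzero word that vanishes on $X$ has weight at least $d$. Indeed, $\rho_{G_1}(T)=|T|$ whenever $T\subseteq Y_1$ and $|T|<d$.
\item We have $\rho(X\cup T)\ge k$ for all $T\subseteq Y_1$ with $|T|\le5k$. Indeed, taking complements shows that $\rho_{G_2}(X\cup T)=\rho_{G_1}(A\cup T)$, and $G_1$ is linked.
\end{enumerate}

\medskip\noindent\emph{Step 3: destroying the words of small weight.}
Call a nonzero word of $G_2$ \emph{light} if it has fewer than $d/2$ nonzero coordinates in $Y_1$. By (i), a light word is nonzero on $X$ and is determined by its restriction to $X$. So there are at most $4^k$ light words. Put $\sigma=\lceil10k/\eps\rceil$, and call a light word \emph{short} if it has at most $\sigma$ nonzero coordinates in $Y_1$.

Choose at most $2k$ short words whose restrictions to $X$ span the restrictions of all short words. Let $Q_0$ be the union of their supports in $Y_1$. By the choice of $C$, we have $|Q_0|\le2k\sigma\le\eps m$ and $(2k+1)\sigma<d$. By (i), every short word is a linear combination of the chosen ones, and hence is supported in $X\cup Q_0$.

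Form $Q$ by adding each vertex of $Y_1$ to $Q_0$ independently with probability $\eps$. Summing over the light words $\omega$ that are not short, we have
\[\E\sum_\omega2^{-|Q\cap\supp\omega|}\le4^k(1-\eps/2)^\sigma<1/2.\]
By Markov's inequality, we can fix $Q$ such that $|Q|\le3\eps m$ and this sum is less than $1$.

We remove the vertices of $Q$ one at a time while keeping (ii). At all times, a nonzero word that vanishes on $X$ has weight at least $d-|Q|>5k$. In particular, no remaining vertex of $Y_1$ is isolated, so all three removals are available. At least two of them keep (ii). To see this, suppose that two removals of $v$ violate (ii), at sets $T$ and $T'$ respectively. After the first of these removals, a word supported in $X\cup T$ is determined by its restriction to $X$. So \cref{lem:words}(a) gives $k+|T|-(k-1)\le2k$, that is, $|T|<2k$. Likewise $|T'|<2k$. Then \cref{lem:submod} and (ii) give $2k-2\ge2k-1$, which is absurd.

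At each step, choose uniformly at random between two removals that keep (ii). A word $\omega$ survives the whole process with probability at most $2^{-|Q\cap\supp\omega|}$. Hence there is an outcome $G'$ in which no light word survives, except possibly short ones. A surviving short word would give a nonzero word of $G'$ supported in $X$, contradicting $\rho_{G'}(X)=k$. So no light word survives, and $G'$ has distance at least $d/2-|Q|\ge m/400$.

Finally, each removal in Step 3 can be undone if we know its type, the vertices involved, and the neighborhood of the deleted vertex. There are fewer than $2^{3m}$ possibilities for these data. So $G'$ determines $G_2$ up to $2^{9\eps m^2}$ possibilities, and $G_2$ determines $H$ up to $2^{k^2+km}\le2^{\eps m^2}$ possibilities.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
We may assume that $n>k^2$, since otherwise the bound is trivial. Take $c$ from \cref{lem:deviation} with $\alpha=1/500$, and let $\eps=\delta=\min(c/100,10^{-4})$. Let $N$ be a sufficiently large constant multiple of $k^2+\lceil\log n\rceil$.

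Fix a $k$-set $X\subseteq[n]$, and let $\cF$ be the set of $k$-rank-connected graphs on $[n]$ in which $X$ is not universal. Let $\cC$ consist of the graphs isomorphic to a vertex-minor of a member of $\cF$ that uses no vertex of $X$. This class is closed under vertex-minors, and $|\cF|\le2^{kn}|\cC_{n-k}|$.

Suppose that $|\cC_N|\ge2^{\binom N2-\delta N^2}$. By \cref{lem:distance}, for some $m\ge N/2$ there are at least $2^{\binom m2-5\delta m^2}$ graphs $H\in\cC_m$ with distance at least $m/100$. For each of them, take a member of $\cF$ containing it. Relabel this member so that $H$ is a vertex-minor on $Y=[m]$ and $X$ is a fixed set disjoint from $Y$. Then apply \cref{lem:link}.

The resulting graph $G'$ has $m'\in[m/2,m+k]$ vertices and distance at least $m'/500$, and $X$ is not universal in it. By \cref{lem:deviation}, there are at most $2^m\cdot2^{\binom{m+k}2-cm^2/4}$ such graphs $G'$, where the first factor accounts for the choice of $Y'$. Each of them arises from at most $2^{10\eps m^2}$ graphs $H$. Therefore
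\[\binom m2-5\delta m^2\le m+\binom{m+k}2-\frac{cm^2}4+10\eps m^2\le\binom m2-\frac{cm^2}4+11\eps m^2,\]
which contradicts the choice of $\eps$ and $\delta$.

Thus \cref{thm:mader} gives $\log|\cC_{n-k}|=O(k^2n\log^7n)$. Summing $|\cF|$ over the at most $2^n$ choices of $X$ completes the proof.
\end{proof}

\begin{proof}[Proof of \cref{cor:random}]
Every graph has probability at most $(1-q)^{\binom n2}\le2^{-qn^2/2}$. If $c$ is small, then the exceptions in \cref{thm:main} have total probability at most $2^{-qn^2/4}=o(1)$.

Suppose that $G$ is not $k$-rank-connected. Then for some set $S$ of size $s\le n/2$, the rows of $G[S,[n]\setminus S]$ are spanned by a set $T$ of fewer than $\min(s,k)$ of them. There are at most $(2n)^s$ choices of $(S,T)$, and $|S\setminus T|\ge s/k$. Reveal the rows in $T$ first. Each later row lies in their span with conditional probability at most $2^ke^{-qn/2}$. The total probability is thus at most $\sum_{s\ge1}(4ne^{-qn/(2k)})^s=o(1)$.
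\end{proof}

\section{Concluding remarks}\label{sec:conclude}

Because the exceptional sets are so small, they can be handled by a union bound even after an adversary has acted. For example, a fixed graph with $M$ edges is a subgraph of $G(n,1/2)$ with probability $2^{-M}$. So with high probability, \emph{every} spanning subgraph of $G(n,1/2)$ with at least $2Ck^2n\log^7n$ edges has a universal $k$-set. Moreover, every such subgraph that is $k$-rank-connected is $k$-vertex-minor universal.

\Cref{thm:speed} also reduces \cref{conj:ramsey} to a counting problem. If for some $m\ge2$ more than $2^{Ck^2m\log^7m}$ graphs on $[m]$ are isomorphic to vertex-minors of $G$, then $G$ has every $k$-vertex graph as a vertex-minor. So it is enough to show that a graph with no large edgeless vertex-minor has many different vertex-minors. It is no longer necessary to find any particular one.

The logarithmic factors in our bounds come from the halving argument, from \cref{lem:cross}, and from the number of rounds in \cref{lem:contract}. They cannot all be removed, since for $k\ge3$ the $2^{\Omega(n\log n)}$ perfect matchings on $[n]$ have no universal $k$-set. However, they may only be needed in an additive term.

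\begin{question}
Is the number of graphs on $[n]$ with no universal $k$-set at most $2^{O(k^2n+n\log n)}$?
\end{question}

\end{document}
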